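\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Eloise}{\'Elo\"ise\xspace}
\newcommand{\Abelard}{Abelard\xspace}
\newcommand{\Ei}{\mathrm{E}}
\newcommand{\Ai}{\mathrm{A}}
\newcommand{\game}{\mathbb{G}}
\newcommand{\fgame}{\widetilde{\mathbb{G}}}
\newcommand{\pop}{\mathit{pop}}
\newcommand{\push}{\mathit{push}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\collapse}{\mathit{collapse}}
\newcommand{\id}{\mathit{id}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\nil}{\mathsf{nil}}
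\newcommand{\nxt}{\mathit{next}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\exptime}{\textsc{ExpTime}\xspace}
\newcommand{\defin}[1]{\textbf{\emph{#1}}}

\title{Collapsible Pushdown Parity Games in One Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broadbent, Carayol, Hague, Murawski, Ong and Serre proved that parity games on
order-$n$ collapsible pushdown automata are $n$-\exptime-complete, have
effectively regular winning regions, and are won by strategies that a
synchronised collapsible pushdown transducer can execute. We give a short proof
of all three statements. It reduces the game directly to a finite one, and uses
a single simulation argument, valid for both players and from every
configuration. The automaton for the winning region and the transducer are read
off this simulation.
\end{abstract}

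\section{Introduction}

This paper gives a short and self-contained proof of the main theorem
of~\cite{BCHMOS21} on parity games played over collapsible pushdown automata
(CPDA).

\subsection*{Parity Games on Collapsible Pushdown Graphs}

The memory of an order-$n$ CPDA is a stack of stacks, nested $n$ times, in which
a symbol may carry a link to an earlier part of the stack. These automata
generate the same trees as higher-order recursion schemes~\cite{HMOS17}, so that
questions about higher-order programs become questions about games on their
transition graphs. One wants to know who wins, from which configurations, and
how.

\subsection*{Main Results}

The answers, recalled as Theorem~\ref{thm:main}, are due to Broadbent
et al.~\cite{BCHMOS21}. Our contribution is the proof. Theirs is an induction on
the order in which each stage transforms the automaton three times: it is made
rank-aware, its outermost links are removed, and its order is lowered. The
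winner, the winning region and the strategy are carried back through each
transformation.

We do not transform the automaton. We define one finite game, in which \Eloise
makes a claim at each push about how the play may come back, and \Abelard
accepts or challenges it. Three observations make its correctness easy.
\begin{enumerate}
\item A stack behaves like $n+1$ registers. A push saves an initial segment of
them, and a pop or a collapse restores one. Links then need no separate
treatment (Lemma~\ref{lem:reg}).
\item Every infinite play can be cut into pieces each of which is one round of
the finite game. Otherwise its stacks would decrease forever in a nested
multiset order (Lemma~\ref{lem:thread}).
\item A strategy of \Abelard in the finite game also supplies a claim at each
push, namely the set of returns that he never challenges
(Lemma~\ref{lem:claims}). Hence one simulation serves both players, and no
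strategy has to be transferred from the infinite game to the finite one.
\end{enumerate}
The upper bound and the two constructions use only two outside results: the
solution of finite parity games and the well-foundedness of the multiset order.

\subsection*{Related Work}

At order $1$, games of claims and challenges, and pushdown strategies derived
from them, are due to Walukiewicz~\cite{Wal01}. For $n=1$ our finite game is
essentially his. Cachat~\cite{Cachat02} and Serre~\cite{Serre03} showed that
the winning regions are regular. Higher-order automata without links were
treated in~\cite{Cachat03,CHMOS08}, and order $2$ with links in~\cite{KNUW05}.
The three parts of the general theorem first appeared
in~\cite{HMOS08,BCOS10,CS12}. The lower bound is due to Cachat and
Walukiewicz~\cite{CW07} and goes back to Engelfriet~\cite{Eng91}, whose method
we use to reprove it.

For recursion schemes, decidability is Ong's theorem~\cite{Ong06}. Kobayashi and
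Ong~\cite{KO09} and Salvati and Walukiewicz~\cite{SW14} gave one-step reductions
to finite games, and our nested claims are the counterpart for stacks of their
intersection types and residuals. Those proofs extract types or residuals from a
strategy in the infinite game, a step that is absent here. Our
Lemma~\ref{lem:thread} plays the part of the normalisation argument
in~\cite{KO09}. The simplest algorithm we know for schemes is that of
Parys~\cite{Parys21}, who lowers the order one unit at a time. Like us, he
transfers strategies of both players from the reduced game to the original one.
Before that he has to reorder reductions, using explicit substitutions, and
match them with those of the new scheme. His result concerns the decision
problem. All these proofs apply to CPDA only through a translation into terms,
and none of them constructs the synchronised transducer.

Our registers are a presentation of annotated stacks~\cite{BCHS12,KP12}, close to
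their encoding as terms by Clemente et al.~\cite{CPSW15}. The saturation
algorithms for reachability in~\cite{BCHS12,CPSW15} use states stratified like
our claims. A well-founded relation is lifted through the orders of a stack
in~\cite{BCHS17} too, in the setting of reachability. We claim no novelty for
these devices taken separately, nor for the elementary Lemma~\ref{lem:claims}.

\subsection*{Structure of This Paper}

Section~\ref{sec:prelim} gives the definitions and Section~\ref{sec:main} the
theorem. Section~\ref{sec:stacks} proves two lemmas on stacks.
Section~\ref{sec:finite} defines the finite game and proves it correct.
Section~\ref{sec:proof} derives the theorem, and Section~\ref{sec:cons} records
a by-product.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parity Games and Multisets}

A \defin{parity game} is played on a directed graph. Each vertex belongs to
\Eloise ($\Ei$) or \Abelard ($\Ai$) and has a colour in $C=\{0,\dots,d\}$. The
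owner of the current vertex chooses the next edge, and loses if there is none.
\Eloise wins an infinite play if the least colour seen infinitely often is even,
and \Abelard wins it otherwise. A strategy is \defin{positional} if it depends
only on the current vertex.

\begin{fact}[\cite{EJ91,Zie98}]\label{fact:finite}
The vertices of a finite parity game can be partitioned into $W_\Ei$ and $W_\Ai$
so that each player $P$ has one positional strategy $\sigma_P$ that wins from
every vertex of $W_P$. For a game with $N$ vertices, these sets and strategies
are computable in time $N^{O(d+1)}$.
\end{fact}

In particular, a path that starts in $W_P$ and respects $\sigma_P$ stays in
$W_P$, and a dead-end in $W_P$ belongs to the opponent of $P$.

\begin{fact}[\cite{DM79}]\label{fact:multiset}
Given a well-founded strict partial order on a set, call a finite multiset
smaller than another if it is obtained from it by one or more steps, each
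replacing an element by finitely many (possibly zero) smaller elements. This is
again a well-founded strict partial order.
\end{fact}

\subsection{Stacks with Links and Their Operations}

Fix $n\geq1$ and a finite alphabet $\Gamma$ containing $\bot$. A $0$-stack is a
\defin{cell} holding a symbol. A \defin{$k$-stack} is a non-empty sequence of
$(k-1)$-stacks, written with its top on the right. In an $n$-stack, the bottom
cell of each $1$-stack holds $\bot$. Every other cell holds another symbol and
has a \defin{link} of some order $e\in\{1,\dots,n\}$. The link points to an
$(e-1)$-stack that lies in the same $e$-stack as the cell, strictly below the
$(e-1)$-stack containing the cell. We write $\tp(s)$ for the symbol in the top
cell of $s$, and $\bot_n$ for the $n$-stack with a single cell. The operations
are $\id$ and the following, where $b\neq\bot$.
\begin{itemize}
\item $\rew^b$ writes $b$ in the top cell and keeps its link. It is undefined if
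the top symbol is $\bot$.
\item $\push_1^{b,e}$ adds a cell holding $b$ to the top $1$-stack. Its link has
order $e$ and points to the $(e-1)$-stack just below the one containing the new
cell. That target must exist in the top $e$-stack.
\item $\push_k$, for $2\leq k\leq n$, duplicates the top $(k-1)$-stack. In the
copy, links of order less than $k$ point to the copies of their targets, and the
other links keep their targets.
\item $\pop_k$, for $1\leq k\leq n$, removes the top element of the top
$k$-stack, provided it is not the only one.
\item $\collapse$ requires the top cell to have a link, say of order $e$. It
removes from the top $e$-stack all elements above the target.
\end{itemize}
We write $\pop_0$ for $\collapse$ and call all of $\pop_0,\dots,\pop_n$
\defin{pops}. The \defin{order} of a push or a pop is its subscript, except that
the order of $\pop_0$ is that of the link it follows.

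\subsection{CPDA Parity Games}

An \defin{$n$-CPDA} is a tuple $\mathcal A=(\Gamma,Q,\Delta,\qin)$, with $Q$ a
finite set of states and $\qin\in Q$. For $q\in Q$ and $a\in\Gamma$, the set
$\Delta(q,a)$ consists of \defin{transitions} $(q',\rew;op)$, where $\rew$ is a
rewriting or $\id$, and $op$ is a push, a pop or $\id$. A transition in
$\Delta(q,\tp(s))$ is \defin{available} in the configuration $(q,s)$ if
$s'=op(\rew(s))$ is defined, and it then leads to $(q',s')$. Giving each state
$q$ an owner and a colour $\rho(q)\in C$ makes the graph of all configurations
an \defin{$n$-CPDA parity game} $\game$. After renumbering the colours we may
assume $d\leq|Q|$. We describe a play by its first configuration and its
sequence of transitions.

\subsection{Regular Sets of Configurations}

Write a configuration $(q,s)$ as the well-bracketed word of $s$ followed by $q$.
A link points to the last position of its target: a cell if the link has order
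$1$, and a closing bracket otherwise. An \defin{automaton} reads this word from
left to right, deterministically and with finitely many states. Its next state
depends on its current state, on the letter and, if the letter has a link, on
the state it had just after reading the position pointed to. A set of
configurations is \defin{regular} if it is the set on which some automaton ends
in a final state.

\subsection{CPDA Strategies}

An \defin{$n$-CPDA transducer synchronised with $\mathcal A$} has finitely many
states and its own $n$-stack, initially $\bot_n$, over its own finite alphabet.
It reads the transitions of a play from $(\qin,\bot_n)$. On reading
$(q',\rew;op)$ it changes state, may rewrite its top cell, and performs $op$,
with a symbol of its own if $op$ is a push of order $1$. These choices are
determined by its state, its top symbol and the transition read. A partial
output function maps its state and top symbol to a transition of $\mathcal A$.
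The transducer \defin{realises a well-defined strategy} for $P$ if, as long as
$P$ follows its outputs, it outputs an available transition whenever $P$ is to
move.

\begin{remark}
The transducer may write on any top cell, even the bottom cell of a $1$-stack.
The constructions of~\cite{BCHMOS21} do this tacitly, and the theorem requires
it. Indeed, take $\Gamma=\{\bot\}$, let \Abelard perform $\push_2$ and $\pop_2$ at
will, and then let him ask \Eloise whether $\pop_2$ is defined. Her answer is
checked by attempting the operation. She can always answer correctly, but a
synchronised transducer that cannot write on bottom cells is here a finite
automaton, and cannot compare the numbers of pushes and pops.
\end{remark}

\section{Main Result}\label{sec:main}

\begin{theorem}[Broadbent et al.~\cite{BCHMOS21}]\label{thm:main}
Fix $n\geq1$. For a parity game $\game$ defined by an $n$-CPDA $\mathcal A$, the
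following hold.
\begin{enumerate}
\item The problem of deciding whether \Eloise wins from $(\qin,\bot_n)$ is
$n$-\exptime-complete.
\item Each player's winning region is regular, and an automaton for it is
computable.
\item For the player who wins from $(\qin,\bot_n)$, one can compute an $n$-CPDA
transducer synchronised with $\mathcal A$ that realises a well-defined winning
strategy from that configuration.
\end{enumerate}
\end{theorem}

Everything except the lower bound will come from
Proposition~\ref{prop:sim} and the strategy built in its proof.

\section{Registers and Dates}\label{sec:stacks}

\subsection{A Stack as a Tuple of Registers}

We define the \defin{registers} $r_0(s),\dots,r_n(s)$ of an $n$-stack $s$ by
induction on its number of cells. If $\pop_l(s)$ is undefined, then
$r_l(s)=\nil$. If this pop has order $k$ and yields $s'$, then
\[
r_l(s)=\langle \tp(s'),r_0(s'),\dots,r_k(s')\rangle .
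\]
Such a tuple is a \defin{frame} of order $k$. For a cell $z$ of $s$, we write
$r_l(z)$ for register $l$ of the stack obtained by deleting everything above $z$.

\begin{example}
Let $s=[[\bot][\bot\,a]]$, where $a$ has a link of order $2$. Then
$r_1(s)=\langle\bot,\nil,\nil\rangle$ and
$r_0(s)=r_2(s)=\langle\bot,\nil,\nil,\nil\rangle$.
\end{example}

\begin{lemma}\label{lem:reg}
The operations act as follows on the tuple $(a,r_0,\dots,r_n)$ formed by the top
symbol and the registers.
\begin{enumerate}
\item Rewriting the top cell changes only $a$.
\item $\push_k$, for $k\geq2$, puts $\langle a,r_0,\dots,r_k\rangle$ in register
$k$.
\item $\push_1^{b,e}$ is defined iff $e=1$ or $r_e\neq\nil$. It puts
$\langle a,r_0,r_1\rangle$ in register $1$, then copies register $e$ to register
$0$ and replaces $a$ by $b$.
\item $\pop_l$ is defined iff $r_l\neq\nil$. If
$r_l=\langle a',r'_0,\dots,r'_k\rangle$, it yields
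$(a',r'_0,\dots,r'_k,r_{k+1},\dots,r_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An operation of order $k$ changes only the top $k$-stack, so it does not affect
the result of $\pop_l$ for $l>k$. A push of order $k$ is undone by $\pop_k$, and
just after $\push_1^{b,e}$ the operations $\pop_0$ and $\pop_e$ coincide. With
the definition of registers, this gives everything except that $\push_k$, for
$k\geq2$, preserves the registers $l<k$.

For this, let $z$ be a cell of the duplicated $(k-1)$-stack and $z'$ its copy. We
show that $r_l(z')=r_l(z)$ for all $l<k$, by induction on $z$ from bottom to top.
The operation $\pop_l$ is defined at both cells or at neither, and has the same
order $e$ at both. If $e\geq k$, it follows links with the same target and yields
the same stack. If $e<k$, it exposes a lower cell and its copy. These have the
same symbol and, by induction, the same registers $0,\dots,e$.
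\end{proof}

The lemma does not depend on what the cells hold, so it also applies to the
dated stacks that we define next.

\subsection{Dating the Cells}

Consider a play $(q_0,s_0)(q_1,s_1)\cdots$ from any configuration. \emph{Move
$i$} leads from $(q_i,s_i)$ to $(q_{i+1},s_{i+1})$ by a transition
$t_i=(q_{i+1},\rew_i;op_i)$. We add a \defin{date} to the content of each cell.
All cells of $s_0$ are dated $-1$. Move $i$ overwrites the date of the top cell
with $i$, and then applies $op_i$. A cell added by a push of order $1$ is also
dated $i$, and copied cells keep their dates. Let $\hat s_i$ be $s_i$ with its
dates, and let
\[
p(i)=\text{the date of the top cell of }\hat s_i .
\]
Thus $p(i)<i$, and $p(i+1)=i$ unless move $i$ is a pop.

If move $j$ is a push, let $F_j$ be the dated frame that it creates according to
Lemma~\ref{lem:reg}. Call a frame \defin{old} if it occurs, at any depth, in the
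registers of $\hat s_0$. By Lemma~\ref{lem:reg} and induction, each register of
$\hat s_i$ is $\nil$, an old frame, or some $F_j$ with $j<i$. If move $i$ is a pop
that restores $F_j$, then $p(i+1)=j$. If it restores an old frame, then
$p(i+1)=-1$.

\begin{lemma}\label{lem:thread}
For every infinite play there are $0\leq i_0<i_1<\cdots$ with $p(i_{m+1})=i_m$
for all $m$.
\end{lemma}

\begin{proof}
View $p$ as the parent function of a tree with root $-1$. We need an infinite
branch. If there is none, we obtain a well-founded order on dates by declaring
each date smaller than its proper ancestors. Identify a cell with its date and a
$k$-stack with the multiset of its $(k-1)$-stacks, ignoring links. By
Fact~\ref{fact:multiset}, this gives a well-founded order on $k$-stacks for each
$k$.

Move $i$ first replaces the top date $p(i)$ by its child $i$. This makes the top
$k$-stack smaller for every $k$. If $op_i$ is a pop, it then only deletes
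elements. If $op_i$ is a push of order $k$, the move as a whole replaces the top
$(k-1)$-stack by two smaller ones. So $\hat s_{i+1}$ is smaller than $\hat s_i$
for every $i$, a contradiction.
\end{proof}

\section{Reducing to a Finite Game}\label{sec:finite}

\subsection{The Simulation Game: $\fgame$}

When a frame of order $k$ is restored, only the state and the registers above
$k$ carry information about what happened since it was saved. For the winning
condition we also need the least colour seen in between. We call these data a
return, and we replace each frame by a claim listing the returns that \Eloise is
prepared to face. As a return of order $k$ involves only registers above $k$,
this is not circular.

Formally, for $k=n,\dots,1$, define the finite sets
\[
X_k=C\times Q\times D_{k+1}\times\dots\times D_n,
\qquad
D_k=\{\nil\}\cup\{(k,R,m)\mid R\subseteq X_k,\ m\in C\},
\]
and let $D_0=D_1\cup\dots\cup D_n$. The elements of $X_k$ are \defin{returns},
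and the triples $(k,R,m)$ are \defin{claims}. The component $m$ records the least
colour seen since the claim was made. For $c\in C$ let
$(k,R,m)\wedge c=(k,R,\min(m,c))$ and $\nil\wedge c=\nil$.

The \defin{main vertices} of $\fgame$ are the tuples
$v=(q,a,\xi_0,\dots,\xi_n)\in Q\times\Gamma\times D_0\times\dots\times D_n$. Such
a vertex has the owner and the colour of $q$. A tuple
$h=\langle a,\xi_0,\dots,\xi_k\rangle\in\Gamma\times D_0\times\dots\times D_k$ and
a return $x=(m,q,\xi_{k+1},\dots,\xi_n)\in X_k$ combine into the main vertex
\[
h\cdot x=(q,\,a,\,\xi_0\wedge m,\dots,\xi_k\wedge m,\,\xi_{k+1},\dots,\xi_n).
\]

By Lemma~\ref{lem:reg}, whether a transition is available depends only on the
state, the top symbol and which registers are $\nil$. So availability makes sense
at a main vertex $v=(q,a,\xi_0,\dots,\xi_n)$. For each transition
$t=(q',\rew;op)$ available at $v$ there is an edge to a vertex $u=(v,t)$. Let $a'$
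be the symbol $a$ after $\rew$, and let $\eta_l=\xi_l\wedge\rho(q)$. The game
continues from $u$ as follows.
\begin{itemize}
\item If $op=\id$, the only successor of $u$ is $(q',a',\eta_0,\dots,\eta_n)$.
\item If $op=\pop_l$ and $\eta_l=(k,R,m)$, let
$x(u)=(m,q',\eta_{k+1},\dots,\eta_n)$. The vertex $u$ is a dead-end. It belongs to
\Abelard, who thus loses, if $x(u)\in R$, and to \Eloise otherwise.
\item If $op$ is a push of order $k$, let
$h(u)=\langle a',\eta_0,\dots,\eta_k\rangle$. \Eloise chooses $R\subseteq X_k$ and
moves to $(u,R)$, where \Abelard has two options.
\begin{itemize}
\item He \emph{accepts}, and moves to the main vertex $\nxt(u,R)$. It has state
$q'$, and its other components come from applying rule (2) or (3) of
Lemma~\ref{lem:reg} to $(a',\eta_0,\dots,\eta_n)$, with the claim $(k,R,d)$ in
place of the new frame.
\item He \emph{challenges} some $x\in R$, and moves to $(u,x)$. The colour of this
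vertex is the first component of $x$, and its only successor is $h(u)\cdot x$.
\end{itemize}
\end{itemize}
The vertices $u$ and $(u,R)$ have colour $d$. Owners left unspecified are
irrelevant. From now on $W_P$ and $\sigma_P$ are given by Fact~\ref{fact:finite}
applied to $\fgame$.

\subsection{Claims for Both Players}

Given $R\subseteq X_k$, say that $x\in X_k$ is \defin{$R$-good} for \Eloise if
$x\in R$, and for \Abelard if $x\notin R$.

\begin{lemma}\label{lem:claims}
Let $P$ be a player and $u$ a vertex $(v,t)$ whose operation is a push of order
$k$. One can compute a set $R=R_P(u)\subseteq X_k$ such that:
\begin{enumerate}
\item the path $u,\ (u,R),\ \nxt(u,R)$ respects $\sigma_P$;
\item for every $x$ that is $R$-good for $P$, some path
$u,\ (u,R'),\ (u,x),\ h(u)\cdot x$ respects $\sigma_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \Eloise, let $R$ be the set chosen by $\sigma_\Ei$ at $u$, and take $R'=R$.
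For \Abelard, let $R$ be the set of returns that $\sigma_\Ai$ challenges at no
vertex $(u,R')$. Then (2) holds by definition. At $(u,R)$ he may challenge only
elements of $R$, which $\sigma_\Ai$ never does. So he accepts, and (1) holds.
\end{proof}

\subsection{Correctness of the Simulation}

The frames present at the start of a play receive their claims from $W_\Ei$. For
$h=\langle a,\xi_0,\dots,\xi_k\rangle$ let
\[
\cl(h)=\bigl(k,\ \{x\in X_k\mid h\cdot x\in W_\Ei\},\ 0\bigr).
\]
The last component is $0$, so that $\cl(h)\wedge c=\cl(h)$ for every colour $c$.
Let $\alpha(\nil)=\nil$, and define
\begin{align*}
\alpha\langle a,r_0,\dots,r_k\rangle
 &=\cl\langle a,\alpha(r_0),\dots,\alpha(r_k)\rangle,\\
\nu(q,s)&=\bigl(q,\tp(s),\alpha(r_0(s)),\dots,\alpha(r_n(s))\bigr).
\end{align*}
On dated frames, $\alpha$ ignores the dates.

\begin{proposition}\label{prop:sim}
A player $P$ wins $\game$ from $(q_0,s_0)$ if and only if $\nu(q_0,s_0)\in W_P$.
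\end{proposition}

\begin{proof}
The sets $W_\Ei$ and $W_\Ai$ cover $\fgame$, and the two players cannot both win
from one configuration. So it suffices to assume $\nu(q_0,s_0)\in W_P$ and to
construct a winning strategy for $P$.

\medskip\noindent\textbf{The invariant.}
As the play proceeds, $P$ associates a main vertex $v_i$ with $(q_i,s_i)$, and
the vertex $u_i=(v_i,t_i)$ with move $i$. Let $c[j,i)$ be the least of the colours
$\rho(q_j),\dots,\rho(q_{i-1})$, or $d$ if $j=i$. Say that $\xi\in D_0$
\emph{represents} $r$ \emph{at time $i$} if either
\begin{itemize}
\item $r$ is $\nil$ or an old frame, and $\xi=\alpha(r)$; or
\item $r=F_j$, where move $j<i$ is a push of order $k$, and
$\xi=(k,R_P(u_j),c[j+1,i))$.
\end{itemize}
In both cases we have, for $i\leq i'$:
\begin{equation}\label{eq:age}
\text{if $\xi$ represents $r$ at time $i$, then $\xi\wedge c[i,i')$ represents $r$
at time $i'$.}\tag{$*$}
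\end{equation}
We maintain the following properties.
\begin{enumerate}
\item[(I1)] $v_i\in W_P$.
\item[(I2)] $v_i=(q_i,\tp(s_i),\xi_0,\dots,\xi_n)$, where each $\xi_l$ represents
$r_l(\hat s_i)$ at time $i$.
\item[(I3)] If $p(i)\geq0$, there is a path of positive length from $v_{p(i)}$ to
$v_i$ that respects $\sigma_P$ and whose least colour, not counting its last
vertex, is $c[p(i),i)$.
\end{enumerate}
They hold for $v_0=\nu(q_0,s_0)$.

\medskip\noindent\textbf{Choice of the move.}
By (I2), the same transitions are available at $v_i$ and at $(q_i,s_i)$. If $P$
owns $q_i$, then $v_i$ is not a dead-end, by (I1), and $P$ plays the transition
$t_i$ such that $\sigma_P(v_i)=(v_i,t_i)$. Whoever moves, the edge from $v_i$ to
$u_i$ respects $\sigma_P$, so $u_i\in W_P$. By \eqref{eq:age}, each
$\eta_l=\xi_l\wedge\rho(q_i)$ represents $r_l(\hat s_i)$ at time $i+1$.

\medskip\noindent\textbf{Update of $v_i$.}
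There are three cases.

\emph{Identity.} Let $v_{i+1}$ be the successor of $u_i$. The three properties are
immediate, as $p(i+1)=i$.

\emph{Push of order $k$.} Let $v_{i+1}=\nxt(u_i,R_P(u_i))$. The claim
$(k,R_P(u_i),d)$ represents $F_i$ at time $i+1$, so (I2) follows from
Lemma~\ref{lem:reg}. Lemma~\ref{lem:claims}(1) gives (I1) and (I3), as $p(i+1)=i$.
Note also that $h(u_i)$ has the same symbol as $F_i$, and that its other
components represent those of $F_i$ at time $i+1$.

\emph{Pop.} Let $op_i=\pop_l$, $\eta_l=(k,R,m)$ and $x=x(u_i)$. The dead-end $u_i$
is in $W_P$, so $x$ is $R$-good for $P$. We take $v_{i+1}=h\cdot x$ for a tuple $h$
chosen below. Whatever $h$ is, the state and the components above $k$ come from
$x$, and they satisfy (I2) by Lemma~\ref{lem:reg}(4). The remaining components
must match those of the restored frame $r_l(\hat s_i)$, which $\eta_l$ represents.
\begin{itemize}
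\item Suppose this frame is old, say $\langle a,r_0,\dots,r_k\rangle$. Take
$h=\langle a,\alpha(r_0),\dots,\alpha(r_k)\rangle$. Then $\eta_l=\cl(h)$, so the
fact that $x$ is $R$-good for $P$ says exactly that $h\cdot x\in W_P$. This is
(I1). Property (I2) holds because $\wedge\,m$ does not change values of $\alpha$.
Property (I3) is void, as $p(i+1)=-1$.
\item Suppose this frame is $F_j$. Then $p(i+1)=j$, $R=R_P(u_j)$ and
$m=c[j+1,i+1)$. Take $h=h(u_j)$. Its components represent those of $F_j$ at time
$j+1$, so \eqref{eq:age} gives (I2). By Lemma~\ref{lem:claims}(2), some path
\[
v_j,\quad u_j,\quad (u_j,R'),\quad (u_j,x),\quad v_{i+1}
\]
respects $\sigma_P$, which gives (I1). Its first four colours are
$\rho(q_j),d,d,m$. Their minimum is $c[j,i+1)$, which gives (I3).
\end{itemize}

\noindent\textbf{The strategy is winning.}
Player $P$ is never stuck, and so wins every finite play. For an infinite play,
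take $i_0<i_1<\cdots$ from Lemma~\ref{lem:thread} and concatenate the paths from
$v_{i_m}$ to $v_{i_{m+1}}$ given by (I3). The result is an infinite play of
$\fgame$ that starts in $W_P$ and respects $\sigma_P$, so $P$ wins it. In both
plays the least colour seen infinitely often is $\liminf_m c[i_m,i_{m+1})$. Hence
$P$ also wins the play of $\game$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Complexity}\label{sec:proof}

\subsection{Deciding the Winner}

By Proposition~\ref{prop:sim}, the winner from $(\qin,\bot_n)$ is the winner of
$\fgame$ from $(\qin,\bot,\nil,\dots,\nil)$. Let $\exp_0(y)=y$ and
$\exp_{k+1}(y)=2^{\exp_k(y)}$. We have $|X_k|=(d+1)|Q|\prod_{l>k}|D_l|$ and
$|D_k|=1+(d+1)2^{|X_k|}$. By downward induction,
$|D_k|\leq\exp_{n-k+1}(\mathrm{poly}(|Q|))$ for $1\leq k\leq n$. So $\fgame$ has at
most $|\mathcal A|\cdot\exp_n(\mathrm{poly}(|Q|))$ vertices. It can be built and,
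by Fact~\ref{fact:finite}, solved in $n$-fold exponential time. This is the upper
bound in~(1).

\subsection{Regularity of the Winning Region}

By Proposition~\ref{prop:sim}, it suffices to compute $\nu(q,s)$ with an
automaton. After reading a cell $z$ with symbol $a$, the automaton holds the tuple
$(a,\xi_0,\dots,\xi_n)$ with $\xi_l=\alpha(r_l(z))$. For the first cell this is
$(\bot,\nil,\dots,\nil)$. While reading brackets it keeps the tuple, and counts
the closing brackets seen since $z$. If that count is $k-1$, with $k\leq n$, call
$\cl\langle a,\xi_0,\dots,\xi_k\rangle$ the \emph{value} of the state. This is
$\alpha$ of the frame restored by a pop of order $k$ that exposes $z$.

Suppose the next cell $z'$ is read when the count is $k-1$. Then $z'$ is the first
cell of a $(k-1)$-stack, and $\pop_k$ at $z'$ exposes $z$. So the new tuple
consists of the symbol of $z'$ and the following components.
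\begin{itemize}
\item For $1\leq l<k$, component $l$ is $\nil$.
\item Component $k$ is the value of the current state.
\item For $l>k$, component $l$ is unchanged.
\item Component $0$ is $\nil$ if $z'$ has no link. Otherwise it is the value of the
state at the position pointed to. Indeed, for a link of order $e$, that position
comes exactly $e-1$ closing brackets after the cell that $\collapse$ would expose.
\end{itemize}
On reading the final letter $q$, the automaton for player $P$ accepts iff
$(q,a,\xi_0,\dots,\xi_n)\in W_P$. It is computable from the solution of $\fgame$.
This proves~(2).

\subsection{Strategies}

Let $P$ win from $(\qin,\bot_n)$. We implement the strategy of
Proposition~\ref{prop:sim}. All registers of $\bot_n$ are $\nil$, so there are no
old frames. Therefore
\[
v_{i+1}=h(u_{p(i+1)})\cdot x(u_i)\qquad\text{if move $i$ is a pop,}
\]
and otherwise $v_{i+1}$ is a function of $u_i$.

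The stack symbols of the transducer are $\bot$ and the vertices $(v,t)$ of
$\fgame$. Its states are the main vertices and the returns. After $i$ moves its
stack has the shape of $\hat s_i$, with $u_j$ in every cell dated $j\geq0$. Its
state is $x(u_{i-1})$ if the last move was a pop, and $v_i$ otherwise; in
particular it starts in $v_0$. By the formula above, its state and top symbol
determine $v_i$ in both cases.

If $P$ owns $v_i$, the output is the transition chosen by $\sigma_P$ at $v_i$. On
reading $t_i$, the transducer writes $u_i=(v_i,t_i)$ in its top cell and performs
$op_i$, using the symbol $u_i$ if this is a push of order $1$. It enters state
$x(u_i)$ if $op_i$ is a pop, and $v_{i+1}$ otherwise. Since it writes $u_i$ exactly
where the date $i$ is written, the description of its stack is maintained. It is
synchronised with $\mathcal A$ and realises the winning strategy of
Proposition~\ref{prop:sim}. This proves~(3).

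\subsection{Lower Bound}

Reachability games on order-$n$ automata without $\collapse$ are already
$n$-\exptime-hard~\cite{CW07}. For completeness we give a proof, by Engelfriet's
method of trading one order of stack for one exponential of space~\cite{Eng91}.

A \emph{$k$-machine} is an alternating Turing machine with a read-only input, an
initially blank work tape of prescribed length with marked ends, and a $k$-stack
used without $\collapse$. It accepts if \Eloise, the existential player, can force
an accepting state. We let it rewrite every top cell, including the single cell of
a $0$-stack. For $k\geq1$ this adds no power, since it can first push a cell and
treat that cell as the bottom.

\begin{lemma}\label{lem:trade}
For every $(k-1)$-machine $M$ there is a $k$-machine $M'$ that, for all
$\ell\geq1$, accepts with a tape of length $\ell$ the same words as $M$ does with a
tape of length $2^\ell$.
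\end{lemma}

\begin{proof}
The machine $M'$ keeps the state and the input head of $M$, and uses its top
$(k-1)$-stack as the stack of $M$. Beneath it, $M'$ logs the successive tape
contents of $M$, as words of length $2^\ell$ with the head position marked. To log
a letter, it writes the letter in a spare component of the top symbol and
duplicates the top $(k-1)$-stack. It remembers the last marked letter logged, and
uses its own tape for $\ell$-bit counters.

First $M'$ logs the initial content. To simulate a step, the owner of the state of
$M$ chooses a transition, whose stack operation is performed. \Eloise then
announces the new content letter by letter. \Abelard either lets each letter be
logged or disputes it. In a dispute, $M'$ reads the previous content at the same
position and at its neighbours, where these exist. They are exposed by $2^\ell-1$,
$2^\ell$ and $2^\ell+1$ applications of $\pop_k$. Then $M'$ halts, and accepts iff
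the announced letter is the one dictated by these letters and the transition.

\Abelard wins by disputing the first false letter, and loses any dispute if all
letters so far are true. So $M'$ accepts iff $M$ does.
\end{proof}

Every language in $n$-\exptime is accepted by an alternating Turing machine in
space $\exp_{n-1}(\mathrm{poly}(|w|))$ on input $w$~\cite{CKS81}. It is thus
accepted by a $0$-machine with a tape of length $\exp_n(\ell)$, where
$\ell=O(\log|w|)$. Applying Lemma~\ref{lem:trade} $n$ times gives an $n$-machine
with a tape of length $\ell$. For a given $w$, its state, head positions and tape
content take polynomially many values, which we use as the states of an $n$-CPDA.
Turn the accepting states into loops of colour $0$, and give the other states
colour $1$. Dead-ends can be avoided by letting each player move to a loop that
this player loses. \Eloise wins the resulting game iff $w$ is accepted. This
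polynomial-time reduction completes the proof of Theorem~\ref{thm:main}.

\section{Consequences}\label{sec:cons}

In~\cite{BCHMOS21} the winning region is marked along a play by means of a
separate theorem, which closes CPDA under regular tests. Registers give a version
of this directly.

\begin{corollary}
One can compute a transducer synchronised with $\mathcal A$ whose state and top
symbol determine, along every play from $(\qin,\bot_n)$, which player wins from
the current configuration.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:sim} it suffices to track $w_i=\nu(q_i,s_i)$. By
Lemma~\ref{lem:reg} and the definition of $\alpha$, the pair $(w_i,t_i)$ determines
$w_{i+1}$ unless move $i$ is a pop. A pop restores $F_j$ with $j=p(i+1)$, and then
$(w_j,t_j)$ and $(w_i,t_i)$ together determine $w_{i+1}$. So at move $i$ the
transducer stores $(w_i,t_i)$ in its state and in the cells that receive the
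date~$i$.
\end{proof}

The applications of Theorem~\ref{thm:main} to the $\mu$-calculus on CPDA graphs
and to recursion schemes are developed in~\cite{BCHMOS21,BCOS20}.

\end{document}
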